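\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\newcommand{\Mod}[1]{\mathrm{Mod}({#1})}
\newcommand{\Mods}[1]{\mathrm{Mod}^{*}({#1})}
\newcommand{\C}[1]{\mathcal{C}({#1})}
\newcommand{\A}[1]{\mathcal{A}({#1})}
\newcommand{\grp}[1]{\langle{#1}\rangle}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}

\title[How short are short-word pseudo-Anosovs?]{How short are short-word pseudo-Anosovs?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mangahas proved that every generating set of every subgroup of a mapping class group spells an element of largest possible support in a number of letters depending only on the surface. We determine the optimal number up to a factor polynomial in the complexity of the surface: it is Landau's function of the genus. For closed surfaces of genus $g$ it therefore grows like $\exp((1+o(1))\sqrt{g\log g})$. When the subgroup contains a pseudo-Anosov, we find one of polynomial length. Our words never use the inverse of a generator.
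\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an orientable surface of genus $g$ with $p$ punctures and complexity $\xi=3g+p-3\geq1$, and let $\Mod{S}$ be its mapping class group. Answering a question of Fujiwara \cite{Fu}, Mangahas \cite{Man} showed that if $\Sigma\subset\Mod{S}$ generates a group containing a pseudo-Anosov, then some word in $\Sigma$ of length bounded in terms of $S$ is already pseudo-Anosov. Her bound exceeds $|\mathrm{Aut}(H_1(S;\Z/3\Z))|$, so it is at least exponential in $\xi^2$, and her word involves inverses. We show that a polynomial number of letters suffices, and that the word may be taken \emph{positive}, that is, a product of elements of $\Sigma$ itself.

\begin{thm}\label{mpa}
There is an absolute constant $C$ with the following property. If $\Sigma\subset\Mod{S}$ generates a group containing a pseudo-Anosov, then some positive word in $\Sigma$ of length at most $(2\xi)^C$ is pseudo-Anosov. If $\Sigma$ contains an element of infinite order, length $C\xi^{10}$ suffices.
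\end{thm}

The main theorem of \cite{Man} concerns arbitrary subgroups $G$. Informally, an element of $G$ is \emph{full-support} if the smallest subsurface supporting one of its powers is as large as $G$ allows. Let $K(S)$ be the least number such that, for every $\Sigma\subset\Mod{S}$, some word in $\Sigma\cup\Sigma^{-1}$ of length at most $K(S)$ is full-support for $\grp{\Sigma}$. Define $K^+(S)$ in the same way using positive words. Mangahas proved that $K(S)$ is finite, with the bound mentioned above.

Theorem~\ref{mpa} suggests that $K(S)$ should be polynomial too, but it is not. Its growth is governed by \emph{Landau's function} $\lambda(g)$, the largest order of a permutation of $g$ objects, with $\lambda(0)=1$.

\medskip
\noindent\textbf{Theorem~\ref{main}.} (Main Theorem) \emph{There is an absolute constant $C$ such that, for every $S$,}
\[
\max\{\xi,\lambda(g)\}\ \leq\ K(S)\ \leq\ K^+(S)\ \leq\ (2\xi)^C\lambda(g).
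\]

Thus $\log K(S)=\log\lambda(g)+O(\log2\xi)$. Landau \cite{La} proved that $\log\lambda(g)\sim\sqrt{g\log g}$, so for closed surfaces
\[
\log K(S)\ \sim\ \log K^+(S)\ \sim\ \sqrt{g\log g}.
\]
For fixed genus, both constants are bounded by a polynomial in the number of punctures. The factor $\lambda(g)$ comes entirely from the way a reducible group permutes the pieces of its support. For subgroups acting trivially on homology mod $3$, for instance, it can be omitted.

When the support of $G$ is disconnected, we must merge words that work on the separate pieces into one word that works on all of them. The tool for this is a general fact about hyperbolic spaces, which requires neither properness nor acylindricity.

\begin{prp}\label{simul}
There is an absolute constant $C$ with the following property. Let a group act by isometries on geodesic $\delta$-hyperbolic spaces $X_1,\dots,X_r$, where $\delta>0$. Suppose that, for each $j$, the element $h_j$ has stable translation length at least $2\delta$ on $X_j$. Then some positive word in $h_1,\dots,h_r$ of length at most $(2r)^C$ is loxodromic on every $X_j$.
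\end{prp}

Clay and Uyanik \cite{CU} constructed simultaneously loxodromic elements without a bound on length, and Cui and Wan \cite{CW} weakened their hypotheses. For actions on trees, Fioravanti and Kerr \cite{FK} obtained positive words of length bounded in terms of the number of trees. They also proved a positive-word analogue of Mangahas's theorem for graph products. For mapping class groups the closest earlier work is \cite{Man} itself, which remains the result quoted in current applications such as \cite{FT}. We know of no previous improvement to the order of its constant.

We make no attempt to optimize exponents, and we do not determine the best one in Theorem~\ref{mpa}. It is at least one, as is shown by the Dehn twists about a chain of $2g$ curves on a closed surface: the chain fills, and no proper subfamily does. Whether a linear bound holds is a question we leave open.

\section{Preliminaries}

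This section has four parts. The first three fix terminology, mostly following \cite{Man}, for mapping classes, domains, and active subsurfaces. The fourth collects the curve graph estimates we need, in forms whose dependence on the surface is explicit. Throughout, constants implied by $O(\cdot)$ are absolute, and $\poly(x)$ denotes a quantity at most $(2x)^C$ for an absolute constant $C$.

\subsection{Mapping classes and curve graphs}

As in \cite{Man}, elements of $\Mod{S}$ preserve orientation and fix each puncture, and we do not distinguish punctures from boundary components except on annuli. We write $\Mods{S}$ for the larger group in which punctures may be permuted. We prove Theorem~\ref{mpa} for $\Mods{S}$, because restriction to a subsurface takes values in such a group. A finite-order element of $\Mods{S}$ is represented by an isometry of a hyperbolic metric, so its order is at most $42|\chi(S)|$ by Hurwitz's bound. Note that $|\chi(S)|\leq2\xi$.

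A \emph{curve} is an isotopy class of essential simple closed curves, and a \emph{multicurve} is a set of pairwise disjoint curves. We write $\C{S}$ for the curve graph and $d$ for its metric. When $\xi=1$ this is the Farey graph, and for an annulus it is the arc graph defined in \cite{MM2}.

A metric space is \emph{$\delta$-hyperbolic} if, for any four points, each of the sums
\[
d(x,y)+d(z,w),\qquad d(x,z)+d(y,w),\qquad d(x,w)+d(y,z)
\]
exceeds the maximum of the other two by at most $2\delta$. An isometry $f$ has \emph{stable translation length} $\tau(f)=\lim d(x,f^nx)/n$, and is \emph{loxodromic} if $\tau(f)>0$. A standard criterion \cite[Chapter 9]{CDP} says that $f$ is loxodromic as soon as
\begin{equation}\label{eq:lox}
d(f^{-1}x,fx)>d(x,fx)+2\delta\quad\text{for some }x.
\end{equation}
A mapping class that is loxodromic on $\C{S}$ is pseudo-Anosov.

\subsection{Domains and projections}

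A \emph{domain} $Y$ is an isotopy class of connected essential subsurfaces other than pairs of pants. Annuli about curves are allowed. The multicurve $\del Y$ consists of the boundary curves essential in $S$. A multicurve \emph{cuts} $Y$ if its subsurface projection to $\C{Y}$ is nonempty, that is, if it cannot be isotoped off $Y$. When $x$ and $y$ both cut $Y$, we write $d_Y(x,y)$ for the diameter of the union of their projections. The stabilizer of $Y$ acts on $\C{Y}$ compatibly with projection, and $\tau_Y$ denotes translation length for this action.

Two domains \emph{overlap} if the boundary of each cuts the other. Otherwise they are disjoint or nested \cite[\S2.3]{Man}. Proper nesting lowers complexity, so two translates of one domain are equal, disjoint, or overlapping. In particular, they overlap as soon as the boundary of one cuts the other.

For a nonempty family $\Y$ of domains, let $\Y^\perp$ be the set of curves that cut no member of $\Y$. The family \emph{fills} if $\Y^\perp$ is empty.

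\begin{lmm}\label{perp}
\textup{(a)} A strictly decreasing sequence of sets of the form $\Y^\perp$ has at most $2\xi$ terms.

\textup{(b)} If $\Y^\perp$ is nonempty, then the curves of $\Y^\perp$ disjoint from all curves of $\Y^\perp$ form a nonempty multicurve.
\end{lmm}

\begin{proof}
Let $F$ be the possibly disconnected subsurface filled by the members of $\Y$. A curve of $\Y^\perp$ either belongs to $\del F$ or is nonperipheral in a complementary component of $F$, where it meets another such curve. So the multicurve in (b) is $\del F$. For (a), replace each family by its union with its predecessors. This leaves the sets $\Y^\perp$ unchanged and makes the subsurfaces $F$ strictly increasing. Such a sequence has at most $2\xi$ terms \cite[\S2.3]{Man}.
\end{proof}

\subsection{Active subsurfaces}

We recall Ivanov's structure theory \cite{Iv}, in the language of \cite[\S2.4]{Man}. Let $\Gamma(S)<\Mod{S}$ be the kernel of the action on $H_1(S;\Z/3\Z)$, a torsion-free subgroup of finite index. A group $G<\Mods{S}$ preserves its \emph{canonical reduction multicurve} $\sigma(G)$. The subgroup $G\cap\Gamma(S)$ preserves each curve of $\sigma(G)$ and each complementary component, and its image in the mapping class group of a component is either trivial or contains a pseudo-Anosov.

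The \emph{domains of $G$} are the components of the second kind, together with the annuli about those curves of $\sigma(G)$ that border no such component. On each of these annuli $G\cap\Gamma(S)$ acts by powers of the Dehn twist, not all trivial. There are at most $\xi$ domains, and $G$ permutes them. Together they form the \emph{active subsurface} $\A{G}$. The same terms apply to an element $f$ through the group $\grp{f}$, and $f\in G$ is \emph{full-support} if $\A{f}=\A{G}$.

\begin{lmm}\label{criterion}
If $f\in G$ preserves every domain $Y$ of $G$ and is loxodromic on each $\C{Y}$, then $f$ is full-support.
\end{lmm}

\begin{proof}
Take a positive power of $f$ lying in $\Gamma(S)$. It is pseudo-Anosov on each nonannular domain of $G$, twists nontrivially on each annular one, and is trivial on the remaining components of $S\setminus\sigma(G)$. So its domains are those of $G$.
\end{proof}

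\subsection{Uniform estimates in the curve graph}

For a fixed surface, the following statements are due to Masur and Minsky \cite{MM1,MM2}. The uniform versions are proved in \cite{Ao,Bo,CRS,HPW} for (a), in \cite{We} for (b), and in \cite{GT} for (c). The finitely many surfaces of low complexity are absorbed into the constants.

\begin{thm}\label{uniform}
There are absolute constants $\delta,c>0$ and an absolute positive integer $M$ such that:
\begin{itemize}
\item[(a)] $\C{Y}$ is $\delta$-hyperbolic for every domain $Y$.
\item[(b)] If every vertex of a geodesic in $\C{S}$ cuts the proper domain $Y$, then the projection of the geodesic to $\C{Y}$ has diameter at most $M$.
\item[(c)] Every pseudo-Anosov $f\in\Mods{S}$ has $\tau_S(f)\geq c/\chi(S)^2$.
\end{itemize}
\end{thm}

By (b), multicurves and edges of $\C{S}$ have projections of diameter at most $M$. Hence multicurves $x,y$ with $d_Y(x,y)>M$ must intersect.

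We cannot afford to replace a mapping class by a power lying in $\Gamma(S)$. The next lemma is our substitute.

\begin{lmm}\label{count}
Let $Y$ be a domain of $f\in\Mods{S}$. There is a positive integer $e=O(\xi^2)$ such that $f^eY=Y$ and $\tau_Y(f^e)\geq1$. Moreover, for any multicurves $x,y$ and any $D\geq0$, there are at most $e(2D+1)$ integers $N$ such that $x$ and $f^Ny$ both cut $Y$ and $d_Y(x,f^Ny)\leq D$.
\end{lmm}

\begin{proof}
A component $Z$ of $S\setminus\sigma(f)$ has period at most $\chi(S)/\chi(Z)$ under $f$. For nonannular $Y$, the first claim now follows from Theorem~\ref{uniform}(c) applied to the first return map. If $Y$ is an annulus, each of the one or two adjacent components $Z$ has a first return map of order at most $42|\chi(Z)|$. So some $f^e$ with $e\leq(42\chi(S))^2$ is trivial on both. On their union along $Y$ it is then a nonzero power of the twist about $Y$, and $\tau_Y(f^e)\geq1$.

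If $N$ and $N+je$ both have the stated property, then $|j|\leq d_Y(f^Ny,f^{je}f^Ny)\leq2D$. Thus each residue class mod $e$ contains at most $2D+1$ such integers.
\end{proof}

\section{The recipe and its cost}

Section~\ref{assemble} deduces both theorems from Proposition~\ref{simul} and four other propositions stated there. Section~\ref{landau} proves the two that involve Landau's function, and Section~\ref{torsion} finds a short word of infinite order. The constructions of pseudo-Anosovs and of simultaneous loxodromics come last, in Section~\ref{constructions}.

\subsection{Assembling the word}\label{assemble}

Our goal is the following.

\begin{thm}[Main Theorem]\label{main}
There is an absolute constant $C$ such that, for every $S$,
\[
\max\{\xi,\lambda(g)\}\leq K(S)\leq K^+(S)\leq(2\xi)^C\lambda(g).
\]
\end{thm}

The irreducible case splits into two steps.

\begin{prp}\label{infinite}
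If $\Sigma\subset\Mods{S}$ generates an infinite group, then some positive word in $\Sigma$ of length $\poly(\xi)$ has infinite order.
\end{prp}

\begin{prp}\label{promote}
Suppose $\Sigma\subset\Mods{S}$ generates a group containing a pseudo-Anosov, and $f$ is a positive word in $\Sigma$ of length $\ell$ and infinite order. Then some positive word of length $O(\xi^{10}\ell)$ is pseudo-Anosov.
\end{prp}

Together these prove Theorem~\ref{mpa}, with $\Mods{S}$ in place of $\Mod{S}$. For a general subgroup $G$, let $\per(G)$ be the largest order of a permutation of the domains of $G$ induced by an element of $G$.

\begin{prp}\label{period}
Every $G<\Mod{S}$ has $\per(G)=O((g+1)^2\lambda(g))$.
\end{prp}

\begin{prp}\label{lower}
$K(S)\geq\max\{\xi,\lambda(g)\}$.
\end{prp}

\begin{proof}[Proof of Theorem~\ref{main}]
By the last two propositions, it suffices to show that $G=\grp{\Sigma}$ has a full-support positive word of length $\poly(\xi)\per(G)$. Let $Y_1,\dots,Y_r$ be the domains of $G$. We may assume $r\geq1$. Let $G_j$ be the stabilizer of $Y_j$ in $G$, or the stabilizer of its oriented core if $Y_j$ is an annulus. Its index is at most $2\xi$.

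First, $G_j$ is generated by a set $\Sigma_j$ of positive words of length less than $4\xi$. Indeed, since $G_j\backslash G$ is finite, positive words act transitively on it. For each coset $x$, choose shortest positive words $p_x$ and $q_x$ leading from the trivial coset to $x$ and back. They have length less than $2\xi$. For $s\in\Sigma$, the Schreier generator
\[
p_x\,s\,p_{xs}^{-1}=(p_x\,s\,q_{xs})(p_{xs}\,q_{xs})^{-1}
\]
is a quotient of two positive words of the required length that lie in $G_j$.

Next we find a positive word $f_j$ of length $\poly(\xi)$ having $Y_j$ as a domain. If $Y_j$ is not an annulus, apply Theorem~\ref{mpa} to the image of $\Sigma_j$ in $\Mods{Y_j}$. If $Y_j$ is an annulus, let $Z$ be its union with the adjacent components of $S\setminus\sigma(G)$, and let $H$ be the image of $G_j$ in $\Mods{Z}$. The image of $G_j\cap\Gamma(S)$ is an infinite cyclic group $A$ of twists about $Y_j$, central and of finite index in $H$. The transfer $h\mapsto h^{[H:A]}$ is a nontrivial homomorphism $H\to A$, so it is nontrivial on some $f_j\in\Sigma_j$. This $f_j$ has $Y_j$ as a domain.

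By Lemma~\ref{count}, some positive power $h_j$ of $f_j$, with exponent $O(\xi^2)\per(G)$, preserves all of $Y_1,\dots,Y_r$ and has $\tau_{Y_j}(h_j)\geq2\delta$. The group generated by the $h_j$ acts on every $\C{Y_j}$. Since $r\leq\xi$, Proposition~\ref{simul} gives a positive word of length $\poly(\xi)$ in the $h_j$ that is loxodromic on all these graphs. It is full-support by Lemma~\ref{criterion}.
\end{proof}

\subsection{Accounting for Landau's function}\label{landau}

The upper bound on $\per(G)$ reduces to a bound on the order of a periodic integer matrix. Such orders are studied in detail in \cite{LN}. We include the short comparison with $\lambda$ that we need.

\begin{proof}[Proof of Proposition~\ref{period}]
We may assume $\sigma(G)$ is nonempty. Take its dual graph, attach an oriented loop at each vertex of positive genus, and attach another at each vertex carrying a puncture. The resulting connected graph $\Theta$ has all valences at least three. An element $f\in G$ induces an automorphism of $\Theta$ fixing the loops of the second kind. Without these loops the first Betti number is at most $g$.

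The automorphism group of $\Theta$ acts faithfully on $H_1(\Theta)$. Indeed, by the Lefschetz formula, an automorphism acting trivially has a fixed set of Euler characteristic $\chi(\Theta)$. This set is a subgraph of the barycentric subdivision, and the formula $\chi=\sum_v(1-\mathrm{val}(v)/2)$ shows that every proper subgraph has larger Euler characteristic.

So the order of the permutation induced by $f$ divides the order of a periodic integer matrix of size at most $g$. By factoring its characteristic polynomial into cyclotomic polynomials, we see that this order divides $2q_1\cdots q_r$, where the $q_i$ are powers of distinct primes $\ell_i$ and $\sum\varphi(q_i)\leq g$. Here $\varphi$ is Euler's function. In particular $\ell_i\leq g+1$.

Assume $r\geq1$, and index the $q_i$ so that $\varphi(q_i)/\log\ell_i$ is nonincreasing. Put $y_i=1/(\ell_i-1)$, and let $k$ be least such that
\[
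\sum_{i\leq k}\varphi(q_i)\ \geq\ \sum_iy_i\varphi(q_i)\ =\ \sum_iq_i/\ell_i .
\]
Replacing $q_i$ by $q_i/\ell_i=q_i-\varphi(q_i)$ for $i\leq k$ leaves pairwise coprime integers with sum at most $\sum\varphi(q_i)\leq g$. Hence $q_1\cdots q_r\leq\ell_1\cdots\ell_k\,\lambda(g)$.

Set $\theta=\varphi(q_k)/\log\ell_k$, and let $z_i=1-y_i$ for $i<k$ and $z_i=-y_i$ for $i\geq k$. Each $z_i(\varphi(q_i)-\theta\log\ell_i)$ is nonnegative, while $\sum z_i\varphi(q_i)<0$ by the choice of $k$. Therefore $\sum z_i\log\ell_i<0$. By Mertens' estimate,
\[
\sum_{i<k}\log\ell_i<\sum_i\frac{\log\ell_i}{\ell_i-1}\leq\log(g+1)+O(1).
\]
Thus $\ell_1\cdots\ell_k=O((g+1)^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
A full-support word in the twists about a pants decomposition must use all $\xi$ of them, so $K(S)\geq\xi$. If $\lambda(g)$ is $1$ or a prime power, then $\lambda(g)\leq\max\{1,g\}\leq\xi$ and we are done. Otherwise $\lambda=\lambda(g)=q_1\cdots q_r$, where $r\geq2$, the $q_i$ are powers of distinct primes $\ell_i$, and $\sum q_i\leq g$.

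Choose disjoint subsurfaces $Z_i\subset S$ of genus $q_i$, each with a single boundary curve $\beta_i$. These curves are essential because $r\geq2$. View $Z_i$ as a disk with $q_i$ handles placed symmetrically about its center. Rotation through $2\pi/q_i$ cyclically permutes nonseparating curves $\gamma_{i,k}$, $k\in\Z/q_i\Z$, one on each handle. Let $a\in\Mod{S}$ be this rotation on each $Z_i$, a fractional twist on a collar of each $\beta_i$, and the identity elsewhere. Choose the directions so that $a\gamma_{i,k}=\gamma_{i,k+1}$ and $a^\lambda=\prod_iT_{\beta_i}^{\lambda/q_i}$, where $T$ denotes the right Dehn twist. Put
\[
b=\prod_iT_{\gamma_{i,0}}\,T_{\gamma_{i,q_i/\ell_i}}^{-1},\qquad G=\grp{a,b}.
\]
A finite-index subgroup of $G$ consists of multitwists about the $\beta_i$ and $\gamma_{i,k}$, and each of these curves occurs. So the domains of $G$ are the annuli about all of them.

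Let $w$ be a word in which $a$ has exponent sum $n$. Then $w=ta^n$, where $t$ is a product of conjugates of $b^{\pm1}$ by powers of $a$. The exponents $x_{i,k}$ of $t$ at $\gamma_{i,k}$ sum to zero over every coset of the subgroup of order $\ell_i$ in $\Z/q_i\Z$. Every nontrivial subgroup contains this one, so the same is true for its cosets.

Now $w^\lambda$ is a multitwist whose exponent at $\gamma_{i,k}$ is $\sum_{j=0}^{\lambda-1}x_{i,k-jn}$. This vanishes unless $q_i$ divides $n$. Its exponents at the $\beta_i$ vanish if $n=0$. Hence, if $w$ is full-support, $n$ is a nonzero multiple of $\lambda$, and $w$ has at least $\lambda$ letters.
\end{proof}

\subsection{Escaping torsion}\label{torsion}

For linear groups, Whang \cite{Wh} bounds the length of a shortest word of infinite order in terms of the degree and the number of generators. Our polynomial bound uses a feature special to surfaces. A nontrivial periodic mapping class has a representative whose fixed points all have index one, so by the Lefschetz formula its trace on $H_1(S;\R)$ is at most $2$.

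If all short words were periodic, they would nearly preserve an inner product on homology, and the trace bound would produce too many well-separated unit vectors. The averaging operator that provides the inner product is familiar from work on the joint spectral radius \cite{BN}.

\begin{proof}[Proof of Proposition~\ref{infinite}]
We may assume that every element of $\Sigma$ has finite order. Its inverse is then a positive word of length $O(\xi)$, so we may also assume $\Sigma=\Sigma^{-1}$. Since the group is infinite, the ball of radius $m$ has more than $m$ elements for every $m$. Let $n=\dim H_1(S;\R)\leq\xi+2$. For the finitely many surfaces with $n<7$, a ball of bounded radius contains two elements in the same coset of $\Gamma(S)$, and their quotient has infinite order. So assume $n\geq7$.

Put $m=n^{101}$ and $\theta=1/(1000mn^3)$, and choose an integer $l=\poly(n)$ with $(2n^2)^{1/l}<1+\theta$. Suppose for contradiction that all words of length at most $mln^2$ have finite order. Let $B$ consist of $m$ distinct elements of length at most $m$. We denote their matrices on homology, which have determinant $\pm1$, by the same letters.

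Consider the operator $\Phi(Q)=\frac1m\sum_{x\in B}x^{T}Qx$ on the space of $n\times n$ matrices. The trace of $\Phi^k$ is the average of $\tr(x_1\cdots x_k)^2$ over $B^k$, so it lies in $[0,n^2]$ for $k\leq ln^2$. By Newton's identities, the $k$th elementary symmetric function of the eigenvalues of $\Phi^l$ has modulus at most $n^{2k}$. These eigenvalues therefore have modulus at most $2n^2$, and $\Phi$ has spectral radius less than $1+\theta$. Thus
\[
Q=\sum_{k\geq0}(1+\theta)^{-k}\Phi^k(I)
\]
is a positive definite symmetric matrix with $\Phi(Q)\leq(1+\theta)Q$.

Work in a basis orthonormal for $Q$. The average of $\tr(x^Tx)$ over $B$ is at most $(1+\theta)n$. Each term is at least $n$, because the singular values $s_i$ of $x$ have product one. So each term is at most $n+mn\theta$. Since also $\sum s_i\geq n$,
\[
\sum_i(s_i-1)^2\leq\tr(x^Tx)-n\leq\frac1{1000n^2}.
\]
In operator norm, this gives $\|x\|\leq2$ and $\|x^T-x^{-1}\|\leq1/(10n)$. For distinct $x,y\in B$, the class $x^{-1}y$ is nontrivial and periodic, so $\tr(x^Ty)\leq\tr(x^{-1}y)+1\leq3$. Rescaling the matrices, we get $m$ unit vectors $v_x\in\R^{n^2}$ whose inner products $t_{xy}$ are at most $3/n$ for $x\neq y$.

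Let $\E$ denote the average over $B\times B$. The moment $\E\,t^{101}$ is nonnegative, being the squared norm of the average of the $v_x^{\otimes101}$. Hence
\[
\E|t|^{101}\leq2\,\E\max\{t,0\}^{101}\leq2\big((3/n)^{101}+1/m\big)\leq4(3/n)^{101},
\]
and so $\E\,t^{100}\leq4(3/n)^{100}$. For a lower bound we use Welch's argument \cite{Wel}. The Gram matrix $(t_{xy}^{50})$ of the symmetric tensors $v_x^{\otimes50}$ has trace $m$ and rank at most $\binom{n^2+49}{50}\leq(2n^2)^{50}/50!$. Applying Cauchy--Schwarz to its eigenvalues gives $\E\,t^{100}\geq50!/(2n^2)^{50}$. Together the two bounds say $50!\leq4\cdot18^{50}$. This is false, since $4\cdot18^{50}<10^{64}<50!$.
\end{proof}

\subsection{Constructions}\label{constructions}

Both constructions choose exponents at random. This lets us meet many conditions at once while keeping the exponents of polynomial size.

\subsubsection{From reducible to pseudo-Anosov}

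We build a word that carries a reducing curve of $f$ far away in $\C{S}$, and then follow it by a power of $f$. Spreading large projections along chains of overlapping domains is an idea from \cite{Man} and \cite{CLM}. The final appeal to Theorem~\ref{uniform}(b) also follows \cite{Man}, where the strategy is credited to Leininger.

\begin{proof}[Proof of Proposition~\ref{promote}]
We may assume $f$ is not pseudo-Anosov, so it has a proper domain $Y$. Fix a curve $\alpha\in\del Y$ and let $e$ be as in Lemma~\ref{count}.

\medskip\noindent\emph{Step 1: a few short translates of $Y$ fill.}
Let $R_n$ be the set of curves cutting no $uY$ with $u$ a positive word of length at most $n$, the empty word included. By Lemma~\ref{perp}(a), $R_n=R_{n+1}$ for some $n<2\xi$. Then $R_n\subset sR_n$ for all $s\in\Sigma$. Equality holds, since otherwise the sets $s^{-k}R_n$ would decrease forever. So $R_n$ is invariant under $\grp{\Sigma}$. This group preserves no nonempty multicurve, so $R_n$ is empty by Lemma~\ref{perp}(b). Choosing words one at a time and using Lemma~\ref{perp}(a) again, we obtain a set $U$ of at most $2\xi$ positive words, each of length less than $2\xi$, such that $\{uY:u\in U\}$ fills.

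\medskip\noindent\emph{Step 2: a random sequence of domains.}
Fix an absolute integer $D>2\delta+2$. For integers $T$ and $L$ to be chosen, put $k=(2D+3)(T+1)$. Choose $N_0,\dots,N_{k-1}\in\{1,\dots,L\}$ and $u_0,\dots,u_{k-1}\in U$ uniformly and independently, and set
\[
P_0=1,\qquad P_{j+1}=P_jf^{N_j}u_j,\qquad Y_j=P_jY.
\]
Say that $l$ is \emph{linked to} $a$ if there is a sequence $a=l_0<\dots<l_m=l$, with $m\geq0$, in which consecutive domains $Y_{l_i},Y_{l_{i+1}}$ overlap. We want two properties.
\begin{itemize}
\item[(i)] If $a<l<b$ and $Y_l$ overlaps both $Y_a$ and $Y_b$, then $d_{Y_l}(\del Y_a,\del Y_b)>(D+2)M$.
\item[(ii)] For each $a\leq k-T$, the domains $Y_l$ with $l\leq a+T$ and $l$ linked to $a$ fill.
\end{itemize}

For (ii), fix $a$ and put $V_j=\{Y_l:l\leq j,\ l\text{ linked to }a\}^\perp$ for $j\geq a$. Condition on $N_j$ and on all choices of index less than $j$. These determine $V_j$. If it is nonempty, pick $\gamma\in V_j$ disjoint from all curves of $V_j$. By Step~1, $\gamma$ cuts $Y_{j+1}$ with probability at least $1/(2\xi)$.

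Suppose it does. Then $\gamma$ intersects a curve $\gamma'$ which is essential in $Y_{j+1}$ or is its core. So $\gamma'\notin V_j$, and $\gamma'$ cuts some $Y_l$ with $l\leq j$ linked to $a$. Thus $Y_{j+1}$ is not disjoint from $Y_l$. Nor is it equal to $Y_l$, which $\gamma$ does not cut. The two therefore overlap, so $j+1$ is linked to $a$ and $V_{j+1}\subsetneq V_j$.

After $2\xi$ such events $V_j$ would be empty. For $T\geq8\xi^2$, Chernoff's inequality shows that (ii) fails for a given $a$ with probability at most $\exp(-T/(16\xi))$. Take $T$ to be a large absolute multiple of $\xi^2$. Then $k=O(\xi^2)$, and (ii) fails with probability less than $1/2$.

For (i), fix $a<l<b$ and translate by $P_l^{-1}$. The distance in question becomes $d_Y(x,f^{N_l}y)$, where the multicurves $x$ and $y$ do not depend on $N_l$. By Lemma~\ref{count}, this triple violates (i) with probability $O(e/L)$. So for a suitable $L=O(k^3e)=O(\xi^8)$, property (i) also fails with probability less than $1/2$. Fix choices satisfying both properties. The positive word $u=P_k$ has length at most $k(L\ell+2\xi)=O(\xi^{10}\ell)$.

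\medskip\noindent\emph{Step 3: $d(\alpha,u\alpha)>D$.}
In the situation of (i), $\del Y_a$ and $\del Y_b$ intersect, so $Y_a$ and $Y_b$ overlap. By induction, $Y_l$ overlaps $Y_a$ whenever $l>a$ is linked to $a$. If $b>a+T$, then $\del Y_b$ cuts one of the domains in (ii), so $b$ is linked to $a$. Hence
\begin{equation}\label{eq:overlap}
Y_a\text{ and }Y_b\text{ overlap whenever }b-a>T.
\end{equation}

Let $\alpha=\gamma_0,\dots,\gamma_D$ be a path in $\C{S}$, with repetitions allowed. Put $\gamma_{-1}=\del Y$ and $t_s=(2s+3)(T+1)$. We claim that $\gamma_s$ cuts $Y_j$ for $t_s\leq j\leq k$. For $s=-1$ this follows from \eqref{eq:overlap}. Assume it for all indices less than $s$. By (ii), $\gamma_s$ cuts some $Y_l$ with $t_{s-1}\leq l\leq t_{s-1}+T$. All of $\gamma_{-1},\dots,\gamma_s$ then cut $Y_l$, so $d_{Y_l}(\del Y_0,\gamma_s)\leq(s+1)M$. For $j\geq t_s$, the domain $Y_l$ overlaps both $Y_0$ and $Y_j$, and (i) gives
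\[
d_{Y_l}(\gamma_s,\del Y_j)>(D+2)M-(s+1)M\geq M.
\]
So $\gamma_s$ intersects $\del Y_j$, which proves the claim. As $t_D=k$, every curve within distance $D$ of $\alpha$ cuts $Y_k$. The curve $u\alpha\in\del Y_k$ does not.

\medskip\noindent\emph{Step 4: the pseudo-Anosov.}
Let $w$ be either $u$ or $f^{(4M+1)e}u$. Since $f^e$ preserves $\del Y$, in both cases $d(\alpha,w\alpha)\geq D$ and $w^{-1}\alpha\in u^{-1}\del Y$. A curve that does not cut $Y$ is within distance one of $\alpha$, so $w\alpha$ and $w^{-1}\alpha$ cut $Y$. The two candidates for $w\alpha$ have projection distance more than $4M$ in $Y$. So for one of them $d_Y(u^{-1}\del Y,w\alpha)>2M$, and hence $d_Y(w^{-1}\alpha,w\alpha)>M$.

By Theorem~\ref{uniform}(b), a geodesic from $w^{-1}\alpha$ to $w\alpha$ passes within distance one of $\alpha$. Therefore
\[
d(w^{-1}\alpha,w\alpha)\geq2d(\alpha,w\alpha)-2>d(\alpha,w\alpha)+2\delta.
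\]
By \eqref{eq:lox}, $w$ is pseudo-Anosov.
\end{proof}

\subsubsection{From one space to many}

It remains to prove Proposition~\ref{simul}. Rescale the metrics so that $2\delta=1$. The main step is a two-letter word that is very likely to be loxodromic whenever one of its letters is.

\begin{lmm}\label{gate}
Let $a,b$ be isometries of a geodesic $\frac12$-hyperbolic space $X$, with $\max\{\tau(a),\tau(b)\}\geq1$. Choose $N,N'\in\{1,\dots,L\}$ uniformly and independently. Then with probability $1-O(L^{-1/2})$,
\[
\tau\big(a^{N}b^{N'}a^{2N}b^{2N'}a^{9N}b^{9N'}\big)\geq1.
\]
\end{lmm}

For the hyperbolic plane one would prove this by diagonalizing $a$ and computing a trace. We imitate that computation with logarithms of matrix entries, using the four-point condition in place of the Ptolemy relation for horocycles.

Call a triple in $[-\infty,\infty)$ \emph{balanced} if each member is at most $1$ plus the maximum of the other two. If two members differ by more than $1$, the third is within $1$ of the larger. If two are $-\infty$, so is the third. In an equation $s=t+O(1)$ we allow both sides to be $-\infty$.

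Fix $o\in X$ and a nonprincipal ultrafilter $\omega$. A \emph{marker} is a sequence $x=(x_n,r_n)$ in $X\times\R$ with $d(o,x_n)-r_n$ bounded. Isometries act on markers through the first coordinate. For markers $x=(x_n,r_n)$ and $y=(y_n,s_n)$, put
\[
[x,y]=\lim_\omega\big(d(x_n,y_n)-r_n-s_n\big)\in[-\infty,\infty).
\]
This pairing is symmetric and invariant under isometries. By hyperbolicity,
\begin{equation}\label{eq:four}
[x,y]+[z,w],\quad[x,z]+[y,w],\quad[x,w]+[y,z]\quad\text{is balanced.}
\end{equation}

Let $a$ be loxodromic. Its orbits are quasi-geodesics, so by the Morse lemma $d(o,a^no)-n\tau(a)$ is bounded for $n\geq0$. Hence $e_\pm=(a^{\pm n}o,\frac12d(a^{-n}o,a^no))$ are markers, which we call the \emph{frame} of $a$. They satisfy $[e_+,e_-]=0$ and $[e_+,a^Ne_+]=[e_-,a^Ne_-]=-\infty$. Put $\phi(N)=[e_-,a^Ne_+]$, so that $\phi(N)-N\tau(a)$ is bounded.

For any marker $z$, applying \eqref{eq:four} to $z,a^Ne_\pm,e_+,e_-$ shows that $[z,a^Ne_\pm]$ is within $1$ of $[z,e_\pm]+\phi(\pm N)$. Taking $z=a^{-N'}e_-$ gives $|\phi(N+N')-\phi(N)-\phi(N')|\leq1$, and so $|\phi(N)-N\tau(a)|\leq1$. Thus, with an absolute error,
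\begin{equation}\label{eq:scale}
[z,a^Ne_\pm]=[z,e_\pm]\pm N\tau(a)+O(1).
\end{equation}

Define the \emph{entries} of an isometry $v$ in this frame by $v_{ij}=[e_{-i},ve_j]$, for $i,j\in\{+,-\}$, and put
\[
\Delta_+(v)=v_{++}+v_{--},\qquad\Delta_-(v)=v_{+-}+v_{-+}.
\]
Applying \eqref{eq:four} to $e_{-i},vwe_j,ve_+,ve_-$ and to $e_+,e_-,ve_+,ve_-$ gives a product rule and a determinant rule:
\begin{align}
&(vw)_{ij},\quad v_{i+}+w_{+j},\quad v_{i-}+w_{-j}&&\text{is balanced;}\label{eq:prod}\\
&0,\quad\Delta_+(v),\quad\Delta_-(v)&&\text{is balanced.}\label{eq:det}
\end{align}
The next lemma plays the role of the trace.

\begin{lmm}\label{trace}
If $v_{++}\geq\max\{v_{--},0\}+5$, then $\tau(v)\geq v_{++}-1$. The same holds with $+$ and $-$ exchanged.
\end{lmm}

\begin{proof}
Put $t=v_{++}$, $p_n=(v^n)_{++}$ and $q_n=v_{+-}+(v^n)_{-+}$. Then $p_0=0$ and $q_0=-\infty$, and \eqref{eq:det} gives $\Delta_-(v)\leq2t-4$. Suppose $p_n$ is finite and $q_n\leq p_n+t-2$. Applying \eqref{eq:prod} to $v\cdot v^n$, we get $p_{n+1}\geq p_n+t-1$ and
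\[
q_{n+1}\leq\max\{\Delta_-(v)+p_n,\ v_{--}+q_n\}+1\leq p_n+2t-3\leq p_{n+1}+t-2.
\]
By induction $p_n\geq n(t-1)$. Since $p_n-d(o,v^no)$ is bounded above, the lemma follows.
\end{proof}

Fix a tolerance $\kappa\geq3$, and say that $v$ \emph{has sign} $\eps$ if $\Delta_\eps(v)\geq-\kappa$. By \eqref{eq:det}, every isometry has at least one sign, and if $\eps$ is its only sign then $|\Delta_\eps(v)|\leq1$. Informally, sign $-$ alone means that $v$ lays a long piece of the axis of $a$ backwards along that axis. Call $(v_1,v_2,v_3)$ \emph{admissible} if one can choose a sign of each $v_k$ so that the product is $+$.

\begin{lmm}\label{onevar}
Suppose $\tau(a)\geq1$ and $(v_1,v_2,v_3)$ is admissible. Then $w=a^Nv_1a^{2N}v_2a^{9N}v_3$ has $\tau(w)\geq1$ for all but $O(\kappa)$ integers $N$.
\end{lmm}

\begin{proof}
By \eqref{eq:scale}, $(a^nv)_{ij}=v_{ij}+i\,n\tau(a)+O(1)$. For $\eps\in\{+,-\}^3$ put
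\[
F_\eps=(\eps_1+2\eps_2+9\eps_3)N\tau(a)+(v_1)_{\eps_1\eps_2}+(v_2)_{\eps_2\eps_3}+(v_3)_{\eps_3\eps_1}.
\]
Fix a large absolute constant $C_1$. The eight coefficients $\pm1\pm2\pm9$ are distinct. So, excluding $O(1)$ values of $N$, any two finite $F_\eps$ differ by more than $C_1$. Two applications of \eqref{eq:prod} then give
\[
w_{ii}=\max\{F_\eps:\eps_1=i\}+O(1).
\]
By admissibility, some $\eps$ satisfies
\[
F_\eps+F_{-\eps}=\Delta_{\eps_1\eps_2}(v_1)+\Delta_{\eps_2\eps_3}(v_2)+\Delta_{\eps_3\eps_1}(v_3)\geq-3\kappa .
\]
Excluding $O(\kappa)$ further values of $N$, we have $|F_\eps-F_{-\eps}|\geq3\kappa+2C_1$, so one of the two is at least $C_1$. The larger diagonal entry of $w$ now exceeds both zero and the other diagonal entry by at least $C_1-O(1)$, and Lemma~\ref{trace} applies.
\end{proof}

The exponents $1,2,9$ have a second useful feature: exactly two of them are odd, and exactly two are prime to $3$. In the next proof this handles isometries that behave like rotations of order two or three.

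\begin{lmm}\label{admissible}
There is an absolute constant $C_2$ such that, with tolerance $\kappa=C_2\sqrt L$, the following holds for every isometry $b$. The triple $(b^{n},b^{2n},b^{9n})$ is admissible for all but $O(\sqrt L)$ values of $n\in\{1,\dots,L\}$.
\end{lmm}

\begin{proof}
Put $\rho=\sqrt L$. First suppose $\tau(b)\geq1/\rho$, and let $e'_\pm$ be the frame of $b$. For a marker $z$ put $c(z)=[z,e'_+]+[z,e'_-]$. By \eqref{eq:four} and \eqref{eq:scale}, the number $[z,b^nz]$ forms a balanced triple with two numbers $c(z)\pm n\tau(b)+O(1)$. So once $n\tau(b)$ exceeds an absolute constant,
\[
\Delta_-(b^n)=c(e_+)+c(e_-)+2n\tau(b)+O(1).
\]
Hence $|\Delta_-(b^n)|\leq1$ for only $O(\rho)$ positive integers $n$. For all other positive $n$, the isometry $b^n$ has sign $+$, and the lemma follows in this case.

Now suppose $\tau(b)<1/\rho$. Let $v=b^n$ with $1\leq n\leq L$, so that $\tau(v)\leq\rho$. We show that $(v,v^2,v^9)$ is always admissible. This is clear if $v$ or $v^2$ has both signs, so assume each has only one. Then $\Delta_+(v)\leq1$, and Lemma~\ref{trace} shows that both diagonal entries of $v$ are at most $\rho+5$. We may shift the real coordinates of $e_+$ and $e_-$ by opposite constants. This shifts the two off-diagonal entries of every isometry by opposite constants, and preserves the diagonal entries, the signs, and the rules \eqref{eq:prod} and \eqref{eq:det}.

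Call an entry \emph{small} if it is at most $-\kappa/2+O(\rho)$. The implied constants below do not depend on $C_2$, so for large $C_2$ two small entries sum to less than $-2$. Let $x$ be an isometry whose entries are all at most $O(\rho)$, and let $1\leq k\leq9$. The upper bounds in \eqref{eq:prod}, followed by \eqref{eq:det}, show:
\begin{itemize}
\item[($\ast$)] If both off-diagonal entries of $x$ are small, then $x^k$ has sign $+$. If both diagonal entries are small, then $x^k$ has sign $(-1)^k$.
\end{itemize}

If $v$ has sign $+$, then $\Delta_-(v)<-\kappa$. After a shift, both off-diagonal entries are at most $-\kappa/2$. By ($\ast$), the triple has signs $(+,+,+)$.

If $v$ has sign $-$, then after a shift both off-diagonal entries lie in $[-\frac12,\frac12]$. Since $\Delta_+(v)<-\kappa$, we may assume by symmetry that $v_{++}\leq-\kappa/2$. If also $v_{--}\leq-\kappa/2+2$, then ($\ast$) gives signs $(-,+,-)$.

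Otherwise $v_{--}>-\kappa/2+2\geq v_{++}+2$, and \eqref{eq:prod} gives
\[
\Delta_-(v^2)\geq\Delta_-(v)+2v_{--}-2\geq-\kappa .
\]
So $v^2$ has sign $-$, and therefore $\Delta_+(v^2)<-\kappa$. The entry $(v^2)_{++}$ forms a balanced triple with $2v_{++}\leq-\kappa$ and $\Delta_-(v)\geq-1$, so it is at least $-2$. Thus $(v^2)_{--}$ is small. Finally,
\begin{align*}
(v^3)_{+-}&\leq\max\{v_{++}+(v^2)_{+-},\ v_{+-}+(v^2)_{--}\}+1,\\
(v^3)_{-+}&\leq\max\{(v^2)_{-+}+v_{++},\ (v^2)_{--}+v_{-+}\}+1,
\end{align*}
so both of these entries are small. By ($\ast$) applied to $x=v^3$, the triple has signs $(-,-,+)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{gate}]
If $\tau(a)\geq1$, apply Lemma~\ref{admissible} to $N'$ and then Lemma~\ref{onevar} to $N$. If $\tau(b)\geq1$, conjugate the word to $b^{N'}a^{2N}b^{2N'}a^{9N}b^{9N'}a^N$ and exchange the roles of $a$ and $b$. Admissibility does not depend on the order of a triple.
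\end{proof}

We finish by iterating Lemma~\ref{gate}, in the manner of Valiant's probabilistic construction of short formulae for the majority function \cite{Va}.

\begin{proof}[Proof of Proposition~\ref{simul}]
Call a random positive word in $h_1,\dots,h_r$ \emph{$s$-good} if, for each $j$, it has translation length at least $1$ on $X_j$ with probability at least $s$. A uniformly chosen letter is $(1/r)$-good. Given an $s$-good word and $\eta\in(0,1)$, substitute two independent copies of it for $a$ and $b$ in Lemma~\ref{gate}, with a suitable $L=O(\eta^{-2})$. The new word is $s'$-good for
\[
s'=(1-\eta)\big(1-(1-s)^2\big),
\]
and its maximal length has grown by a factor of at most $24L$.

First take $\eta=1/100$. As long as $s\leq3/4$ we have $s'\geq1.2s$. So $O(\log2r)$ rounds produce a $(3/4)$-good word of length $\poly(r)$.

From then on, when $s=1-\eps$, take $\eta=\eps^2$, so that $s'\geq1-2\eps^2$. After $t$ such rounds the word is $(1-\eps_t)$-good, where $\eps_t=2^{-1-2^t}$. These rounds multiply its length by at most $\prod_{i<t}O(\eps_i^{-4})=2^{O(2^t)}$. The first $t$ with $\eps_t<1/r$ has $2^t=O(\log2r)$, so the length is still $\poly(r)$. By the union bound, with positive probability this word is loxodromic on all $r$ spaces.
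\end{proof}

\end{document}
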